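\documentclass[notitlepage]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Schwinger Pair Production Through the Thermal Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A heat bath begins to enhance Schwinger pair production exponentially at
$T_c=eE/2m$. The known analytic expressions for the rate diverge at this
temperature, from either side. We calculate the rate through $T_c$ for a weak
field in a bath of photons, summing the threshold-enhanced terms to all orders
in $\alpha$. Its ratio to the Schwinger rate is the partition function of a
one-dimensional gas of hard rods, and is the same for scalars and fermions. We
prove that this function is entire and give an explicit bound on it. In the
weak-field limit at fixed small $\alpha$, the enhancement at $T_c$ is
$(16\alpha/3\pi I_c)e^{I_c}$ with $I_c\approx3.50\,(\alpha^3m^2/eE)^{1/4}$.
Above $T_c$ we obtain the prefactor for scalars, and show that for either spin
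higher orders change its power of $E$ by a temperature-dependent amount. The
result is smooth at the higher thresholds $T=nT_c$ that have been proposed.
\end{abstract}
\maketitle

\section{Introduction}

An electric field creates charged pairs by tunneling~\cite{HE,Schwinger}, and a
heat bath can supply part of the energy required. In this paper we determine the
rate, including its prefactor, across the temperature at which this assistance
sets in. We write
\[
f=eE,\qquad \epsilon=f/m^2\ll1,\qquad R=m/f,\qquad T_c=1/2R,\qquad
\alpha=e^2/4\pi .
\]
At $T=0$ the number of scalar pairs produced per unit volume and time is
\begin{equation}
\Gamma_0=\frac{f^2}{8\pi^3}\,e^{-\pi/\epsilon},\label{eq:G0}
\end{equation}
and the rate for Dirac fermions is twice this. We reserve $\Gamma$ for rates and
write Euler's function as a factorial, $z!$.

Medina and Ogilvie~\cite{MO} proposed a one-loop thermal correction to
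Eq.~\eqref{eq:G0}, built from worldlines that wind around the thermal circle. It
diverges at each of the temperatures $T=nT_c$. They expected higher orders to
remove the divergences, and modeled this with a damping rate. Other authors find
no one-loop correction~\cite{ES,Gies,GR}, and Draper pointed out that the
winding worldlines are not stationary under translation along the
field~\cite{Draper}. In the current picture the enhancement is due to thermal
photons. It starts at two loops~\cite{Gies,Karbstein}.

The singularity at $T_c$ survives in this picture. For $T<T_c$ the photons
multiply the rate by $e^w$, where~\cite{MV,GR}
\begin{equation}
w=\pi\alpha\sum_{j\ge1}\frac{(1-c_j)^2}{c_j},\qquad
c_j=\sqrt{1-(T/jT_c)^2}.\label{eq:w}
\end{equation}
This diverges as $T\to T_c$. For $T>T_c$ the rate is governed by a lens-shaped
instanton with action~\cite{Selivanov,IM,Brown}
\begin{equation}
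S=\frac{2\theta+\sin2\theta}{\epsilon},\qquad \sin\theta=\frac{T_c}{T}.
\label{eq:S}
\end{equation}
Torgrimsson~\cite{Torgrimsson} showed that this exponent first appears in the
absorption of two photons, and computed the $O(\alpha^2)$ prefactor for
fermions. That prefactor diverges as $(T-T_c)^{-2}$. Gould and
Rajantie~\cite{GR} treated arbitrary coupling to exponential accuracy, partly
numerically, and a prefactor is known in the much hotter sphaleron
regime~\cite{GRX}. The survey in Ref.~\cite{Observing} notes that very close to
$T_c$ even the corrections to the exponent are unknown.

We obtain three results. The first is the rate in the threshold region,
Eq.~\eqref{eq:F}, which we prove to be finite and analytic. The second is its
evaluation in the weak-field limit, Eq.~\eqref{eq:wkb}. The third is the rate
above threshold, Eq.~\eqref{eq:above}. As in
Refs.~\cite{Torgrimsson,Observing}, the initial state contains photons at
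temperature $T=1/\beta\ll m$ and no charged particles, so the field is not
screened.

\section{The $T=0$ case on the light front}

We first recall the light-front treatment of a constant
field~\cite{TTW,Ilderton}. Let $x^\pm=t\pm z$, and choose the gauge in which the
kinetic momenta are $\Pi^0=i\partial_t+fx^+/2$ and
$\Pi^3=-i\partial_z+fx^+/2$. Boldface vectors are transverse to the field. On a
mode
\begin{equation}
\phi=e^{-iPx^-/2+i\mathbf p\cdot\mathbf x}\,u^{-1/2}h(u),\qquad u=P+fx^+,
\end{equation}
we have $\Pi^0+\Pi^3=u$ and $\Pi^0-\Pi^3=2if\partial_u$. The Klein--Gordon
equation is then of first order:
\begin{equation}
2ifu\,\partial_uh=\mu^2h,\qquad h\propto u^{-i\mu^2/2f},\qquad
\mu^2=m^2+p^2 .
\end{equation}
The charge on a plane of constant $x^+$ is proportional to
$\mathrm{sgn}(u)|h|^2$. The mode has negative frequency for $u<0$ and positive
frequency for $u>0$.

A particle arriving from the remote past would have $\Pi^0-\Pi^3\to+\infty$.
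Excluding such Fourier components means continuing around $u=0$ through the
upper half plane. If $|h|=1$ for $u<0$, then $|h|^2=e^{-\pi\mu^2/f}$ for $u>0$,
and this is the number of pairs created in the mode. There are $dP/4\pi$ modes
per unit length in $x^-$, a range $dP=f\,dx^+$ crosses $u=0$ during $dx^+$, and
$dt\,dz=dx^+dx^-/2$. Hence
\begin{equation}
\Gamma_0=\frac{f}{2\pi}\int\frac{d^2p}{(2\pi)^2}\,e^{-\pi\mu^2/f},
\end{equation}
which is Eq.~\eqref{eq:G0}.

\section{The $T>0$ case on the light front}

\subsection{Absorption amplitudes}

With a photon field $a_\mu$ the equation becomes
$(\Pi^2-m^2)\phi=(2e\,a\cdot\Pi-e^2a^2)\phi$. Let photon $j$ have momentum
$(\omega_j,\mathbf k_j,\ell_j)$, with $k_j=|\mathbf k_j|$ and
$k_j^\pm=\omega_j\pm\ell_j$. Let $\mathbf e_j$ be its polarization in the gauge
$a^0+a^3=0$. Its absorption sends $u$ to $u'=u+k_j^+$ and $\mathbf p_{j-1}$ to
$\mathbf p_j=\mathbf p_{j-1}+\mathbf k_j$. The term linear in $a$ gives
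\begin{equation}
\Big(\partial_{u'}+\frac{i\mu_j^2}{2fu'}\Big)h_j(u')
=-\frac{ie}{f}\,V_j\,e^{-ik_j^-x^+/2}\,h_{j-1}(u),\qquad
V_j=\frac{\mathbf e_j\cdot(\mathbf k_ju/k_j^+-\mathbf p_{j-1})}{\sqrt{uu'}} .
\end{equation}
The initial value of $P$ affects only a phase, so we set it to zero. We
integrate along the line $fx^+=im+s$ with $s$ real, which passes above all the
singular points. If the photons are absorbed at $s_1<\dots<s_n$, then
\begin{equation}
u_j=im+q_j,\qquad u_j'=im+q_j',\qquad q_j=s_j+\sum_{i<j}k_i^+,\qquad
q_j'=q_j+k_j^+ .
\end{equation}
The intervals $[q_j,q_j']$ do not overlap, and we call them rods. They are
separated by gaps $g_j=q_{j+1}-q_j'\ge0$.

Apart from the $a^2$ vertex, the exact tree amplitude to absorb $n$ photons and
create a pair is
\begin{align}
M_n&=\Big(-\frac{ie}{f}\Big)^n\sum_{\rm orderings}\int_{s_1<\dots<s_n}
d^ns\;V_1\cdots V_n\,e^{\mathcal E},\label{eq:M}\\
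\mathcal E&=-\frac{\pi\mu_0^2}{2f}+\frac{i}{2f}\sum_{j=1}^n
\big[\mu_j^2\ln u_j'-\mu_{j-1}^2\ln u_j-k_j^-(im+s_j)\big].\label{eq:E}
\end{align}
For $\omega_j\gg T$ the corresponding rate is
\begin{equation}
\Gamma^{(n)}=\frac{f}{2\pi}\int\frac{d^2p_0}{(2\pi)^2}\,\frac1{n!}
\sum_{\rm pol}\int\prod_j\frac{d^2k_j\,d\ell_j}{(2\pi)^32\omega_j}\,
e^{-\beta\omega_j}\,|M_n|^2 .\label{eq:Gn}
\end{equation}

Let $\Delta_j\ge0$ be the angle that gap $j$ subtends at $u=0$. We include the
two semi-infinite gaps, $\Delta_0=\pi-\arg u_1$ and $\Delta_n=\arg u_n'$. Then
$2f\,\mathrm{Re}\,\mathcal E=m\sum k_j^--\sum\mu_j^2\Delta_j$. The gaps and rods
together subtend $\pi$, and a rod subtends $\int m\,dq/(m^2+q^2)$. This gives
the identity
\begin{equation}
2\,\mathrm{Re}\,\mathcal E-\beta\sum_j\omega_j
=-\frac\pi\epsilon+(2R-\beta)\sum_j\omega_j
-R\sum_j\int_{q_j}^{q_j'}\frac{q^2\,dq}{m^2+q^2}
-\frac1f\sum_{j=0}^np_j^2\Delta_j .\label{eq:ReE}
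\end{equation}
The second term changes sign at $T_c$, where the Boltzmann factor ceases to
limit the photon energies. This is the origin of the divergence in
Eq.~\eqref{eq:w}. The last two terms are negative, and they provide the cutoff.

\subsection{The threshold region}\label{sec:threshold}

Near $T_c$, Eq.~\eqref{eq:ReE} confines the rods to $|q|\ll m$. There
$\Delta_0\simeq\Delta_n\simeq\pi/2$, and $\Delta_j\simeq g_j/m$ for the other
gaps. The natural scale of $q$, $k_j$ and the intermediate $p_j$ is therefore
$(fm)^{1/3}=m\epsilon^{1/3}$, while $p_0,p_n\sim m\epsilon^{1/2}$.

For the phase we use $\ln|u|=\ln m+q^2/2m^2+\dots$ and
$\sum_j(q_j'^2-q_j^2)=2\sum_jk_j^+s_j+(\sum_jk_j^+)^2$. We find
\begin{equation}
\mathrm{Im}\,\mathcal E=\frac1f\sum_j\ell_js_j+{\rm const}
+O\Big(\frac{q^4}{fm^2},\frac{p^2q^2}{fm^2}\Big),\label{eq:ImE}
\end{equation}
where the constant depends neither on the $s_j$ nor on the ordering. Thus
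$\ell_j\sim m\epsilon^{2/3}\ll k_j$, and we may set $\omega_j=k_j^\pm=k_j$
everywhere except in this phase. In the same limit $V_j\to1$ for
$\mathbf e_j\parallel\mathbf k_j$, and $V_j\to0$ for the other polarization. An
$a^2$ vertex gives a factor $e^2/fm$ in place of $e^2g_j/f^2$, and is smaller by
$\epsilon^{2/3}$.

Denote the variables of the conjugate amplitude by $\tilde s_j$. The $\ell_j$
integrals in Eq.~\eqref{eq:Gn} are now
\begin{equation}
\int\frac{d\ell_j}{2\pi}\,e^{i\ell_j(s_j-\tilde s_j)/f}
=f\,\delta(s_j-\tilde s_j).
\end{equation}
Different orderings therefore do not interfere, and their sum cancels the
$1/n!$. With $\varphi$ the azimuth of $\mathbf k$, each photon is left with the
measure
\begin{equation}
\frac{e^2}{f}\,\frac{d^2k}{(2\pi)^22k}\,dq
=\frac\alpha f\,dq\,dk\,\frac{d\varphi}{2\pi}.
\end{equation}

We now measure momenta in units of $m\epsilon^{1/3}$ and define
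\begin{equation}
\zeta=\frac{2(1-T_c/T)}{\epsilon^{2/3}},\qquad
\lambda=\frac{\alpha}{\epsilon^{1/3}},\qquad
L=\frac{\pi}{2\epsilon^{1/3}},\qquad U(q)=q^2-\zeta .
\end{equation}
The sum over $n$ is $\Gamma=\Gamma_0\mathcal F$, where
\begin{equation}
\begin{split}
\mathcal F&=1+\sum_{n\ge1}\lambda^n\mathcal F_n,\\
\mathcal F_n&=\frac{2L}{\pi}\int d^2p_0\int_{\rm rods}
\prod_{j=1}^ndq_j\,dk_j\,\frac{d\varphi_j}{2\pi}\,
\exp\Big[-\sum_{j=1}^n\int_{q_j}^{q_j+k_j}\!U\,dq
-\sum_{j=1}^{n-1}p_j^2g_j-L(p_0^2+p_n^2)\Big].
\end{split}\label{eq:F}
\end{equation}
The domain is $k_j>0$ and $g_j=q_{j+1}-q_j-k_j>0$. This is the grand partition
function of a gas of hard rods~\cite{Tonks} with variable lengths and fugacity
$\lambda$, in the potential $U$. The expansion parameter is $\lambda$, which
becomes large in a sufficiently weak field.

We next estimate what has been omitted. The remainder in Eq.~\eqref{eq:ImE}, the
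terms of Eq.~\eqref{eq:ReE} linear in $\ell_j$, and the first corrections to
$V_j$ are of order $\epsilon^{1/3}$. They are odd under
$s\leftrightarrow\tilde s$, $\ell\to-\ell$, and cancel at first order. What
remains is a relative error $O(q/L)$ from $\Delta_0$ and $\Delta_n$, and terms
of order $\epsilon^{2/3}$ in the exponent. On the hot side, where
$q\sim\sqrt\zeta$, the latter grow as $\epsilon^{2/3}\zeta^{5/2}$. The range of
Eq.~\eqref{eq:F} is thus $1-T/T_c\ll1$ below threshold and
$T/T_c-1\ll\epsilon^{2/5}$ above it.

The remaining photon lines are not enhanced at $T_c$:
\begin{itemize}
\item A thermal photon that is emitted, or absorbed and re-emitted in one
amplitude, gains at most $e^{R\omega}$ rather than $e^{2R\omega}$. It stays cut
off at $\omega\sim T$.
\item Photons with $\omega\lesssim T$ see the tunneling trajectory as a closed
classical current. Their contribution is the low-frequency part of
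Eq.~\eqref{eq:w}, which is finite and $O(\alpha)$. Extending the integrals in
Eq.~\eqref{eq:F} down to $k=0$ makes an error of the same order.
\item Vacuum photons renormalize the mass and give a factor
$e^{\pi\alpha}$~\cite{AAM}. The deflection of the trajectory through a small
angle $\delta$ changes this only by $O(\alpha\delta^2\ln\epsilon)$; see
Eq.~\eqref{eq:virt}.
\end{itemize}
These lines multiply $\Gamma$ by $1+O(\alpha)$.

For fermions we use the squared Dirac equation. The spin coupling to the
background multiplies the modes by $u^{\pm1/2}$, which is constant to leading
order near $u=im$. The spin coupling to a photon is smaller than the vertex we
kept by $k/m$. The function $\mathcal F$ is therefore the same.

\subsection{Finiteness of the rate}

We now prove that, for every $L>0$, $\mathcal F$ is an entire function of
$\zeta$ and $\lambda$. We also prove that for real $\zeta$ and $\lambda>0$ it
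increases with $\zeta$ and obeys
\begin{equation}
1\le\mathcal F\le e^{I},\qquad
I(\zeta,\lambda)=\int_{-\infty}^\infty Q_0\,dq,\qquad
Q_0=\tfrac12\big(\sqrt{U^2+4\lambda}-U\big).\label{eq:bound}
\end{equation}

The lower bound and the monotonicity follow from the positivity of the
integrand. For the rest, drop the terms $p_j^2g_j$. The $p_0$ integral then
gives $\exp(-\frac L2|\sum_j\mathbf k_j|^2)\le1$. Hence
$\mathcal F\le Z(\infty)$, where $Z(q)$ is the partition function of rods in
$(-\infty,q]$, each with weight $\lambda e^{-\int U}$.

A rod of length $k$ centered at $c$ has $\int U=k(c^2-\zeta)+k^3/12$. Allowing
the rods to overlap gives
\begin{equation}
|\mathcal F_n|\le\frac1{n!}\Big[\int_0^\infty dk\,\sqrt{\frac\pi k}\;
e^{k\,\mathrm{Re}\,\zeta-k^3/12}\Big]^n .
\end{equation}
The series therefore converges uniformly on compact sets of complex
$(\zeta,\lambda)$, and $\mathcal F$ is entire. The same estimate shows that $Z$
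is finite.

Classifying configurations by their last rod, we have
\begin{equation}
Z'(q)=\lambda\int_0^\infty dk\;e^{-\int_{q-k}^qU}\,Z(q-k),
\qquad\text{so}\qquad Z''+UZ'=\lambda Z .
\end{equation}
The function $Q=Z'/Z$ is positive. Since $Z(q-k)\le Z(q)$, dominated convergence
shows that $Q\to0$ as $q\to\pm\infty$. It satisfies
$Q'=\lambda-UQ-Q^2=-(Q-Q_0)(Q+\lambda/Q_0)$, and so
\begin{equation}
-\frac12\frac{d}{dq}\ln(Q^2+\lambda)
=(Q-Q_0)\,\frac{Q+\lambda/Q_0}{Q+\lambda/Q}\ \ge\ Q-Q_0 .
\end{equation}
The inequality holds because the ratio exceeds one exactly when $Q>Q_0$. The
left side integrates to zero. Thus $\ln Z(\infty)=\int Q\,dq\le I$, which proves
Eq.~\eqref{eq:bound}.

\subsection{Limiting forms}

For $\lambda\ll1$ and moderate $\zeta$, the first term of the series suffices.
Its $p_0$ and $q_1$ integrals are Gaussian:
\begin{equation}
\mathcal F_1=\int_0^\infty dk\,\sqrt{\frac\pi k}\;
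e^{\zeta k-Lk^2/2-k^3/12}.\label{eq:F1}
\end{equation}
At $\zeta=0$ and large $L$ this gives
\begin{equation}
\frac{\Gamma(T_c)}{\Gamma_0}\simeq
1+2^{3/2}\pi^{1/4}\big(\tfrac14\big)!\;\frac{\alpha}{\epsilon^{1/4}}
\approx1+3.41\,\frac{\alpha}{\epsilon^{1/4}},\qquad
\alpha^3\ll\epsilon\ll1 .\label{eq:Tcsmall}
\end{equation}

On the hot side, put $\sigma=\sqrt\zeta$ and $\eta=\lambda/2\sigma$. For
$\sigma\gg1$ at fixed $\eta$, the rods fill the interval $|q|<\sigma$. In
Appendix~\ref{app:hot} we sum the exponentially growing part of the series:
\begin{equation}
\mathcal F\simeq\frac{\pi\lambda^2}{4L\sigma^4}\,
\frac{(2\sigma)^{6\eta}}{(\eta!)^2}\;e^{4\sigma^3/3}.\label{eq:hot}
\end{equation}

If $\epsilon\to0$ at fixed $\alpha$, then $\lambda\to\infty$ and many photons
are absorbed. Appendix~\ref{app:wkb} shows that the exponent in the
bound~\eqref{eq:bound} is then attained:
\begin{equation}
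\mathcal F\simeq\frac{e^{I}}{1+LC/2},\qquad
C=\frac{\sinh(\sqrt\zeta\;\partial_\lambda I)}{\sqrt\zeta}.\label{eq:wkb}
\end{equation}
This holds on both sides of $T_c$, provided $\eta\gg1$ on the hot side. The
function $C$ is positive and analytic through $\zeta=0$. The crossover occupies
$|\zeta|\sim\sqrt\lambda$, that is, $|T/T_c-1|\sim\sqrt{\alpha\epsilon}$.

At $\zeta=0$ we use
$\int_0^\infty(\sqrt{1+x^4}-x^2)\,dx=\frac16B(\frac14,\frac14)$, where $B$ is
the beta function. Also $C=3I/4\lambda$ and $L/\lambda=\pi/2\alpha$. Hence
\begin{equation}
\frac{\Gamma(T_c)}{\Gamma_0}\simeq\frac{16\alpha}{3\pi I_c}\,e^{I_c},\qquad
I_c=\frac{\sqrt2}{3}B\big(\tfrac14,\tfrac14\big)
\Big(\frac{\alpha^3}{\epsilon}\Big)^{1/4}
\approx3.50\Big(\frac{\alpha^3}{\epsilon}\Big)^{1/4},\qquad
\epsilon\ll\alpha^3 .\label{eq:Tclarge}
\end{equation}

\subsection{Above the threshold}

We return to ordinary units and take $\epsilon\to0$ at fixed $T/T_c>1$. The
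leading process is the absorption of two back-to-back photons of energy
$\Sigma=m\cos\theta$~\cite{Torgrimsson}. They create the pair with imaginary
longitudinal momenta $\pm i\kappa$, where $\kappa=m\sin\theta$. For scalars,
Appendix~\ref{app:two} gives
\begin{equation}
\Gamma^{(2)}=\frac{\alpha^2\epsilon^3m^4}{32\pi^2}\,
\frac{(1+\cos^2\theta)\sin\theta\cos\theta-\theta\cos2\theta}
{\theta^2\sin^2\theta\cos^4\theta}\;e^{-S}.\label{eq:G2}
\end{equation}

Further photons with $\omega\sim m$ correct the local production vertex, and
those with $\omega\sim T$ probe the shape of the lens. Both give corrections of
order $\alpha$ that do not depend on $\epsilon$. Photons with
$T\ll\omega\ll m$ see two straight lines leaving the vertex. Their effects
exponentiate~\cite{YFS,Weinberg}, and each comes with
$\int d\omega/\omega\simeq\ln(1/\epsilon)$.

Consider absorption first. The Boltzmann factor depends only on the total energy
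absorbed, so an extra photon costs nothing at fixed total energy. Let $c$ be the
cosine of its angle to the field. The eikonal current of the pair, projected on
the photon's polarizations, has modulus
\begin{equation}
\frac{\kappa\sqrt{1-c^2}}{\omega}
\Big(\frac1{\Sigma-i\kappa c}+\frac1{\Sigma+i\kappa c}\Big).
\end{equation}
Squaring and integrating with $e^2d^3k/[(2\pi)^32\omega]$, we find that
absorption multiplies the rate by $\epsilon^{-\nu_a}$, where
\begin{equation}
\nu_a=\frac\alpha\pi\int_0^1dc\,
\frac{(1-c^2)\sin^22\theta}{(\cos^2\theta+c^2\sin^2\theta)^2}
=\frac{2\alpha}{\pi}\,(1-2\theta\cot2\theta).
\end{equation}

For virtual photons we use the standard cusp factor~\cite{Weinberg,Polyakov}.
Photons with energies between $T$ and $m$ multiply a vertex of invariant mass
$2m\sin(\delta/2)$ by $(m/T)^{(\alpha/\pi)(1-\delta\cot\delta)}$. Here
$\delta=\pi-2\theta$, so the rate acquires a factor $\epsilon^{-\nu_v}$ with
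\begin{equation}
\nu_v=\frac{2\alpha}{\pi}\,(1-\delta\cot\delta)
=\frac{2\alpha}{\pi}\,\big[1+(\pi-2\theta)\cot2\theta\big].\label{eq:virt}
\end{equation}
Real emission does not cancel these logarithms, because the emitted energy must
be drawn from the bath at a cost $e^{-\beta\omega}$. Therefore
$\Gamma=\Gamma^{(2)}\epsilon^{-\nu}H(\alpha,\theta)$, where $H=1+O(\alpha)$ at
fixed $\theta$ and
\begin{equation}
\nu=\nu_a+\nu_v=\frac{2\alpha}{\pi}\,\big[2+(\pi-4\theta)\cot2\theta\big]
\ \ge\ \frac{4\alpha}{\pi}.\label{eq:nu}
\end{equation}

As $\theta\to\pi/2$ we have $\sigma\simeq\epsilon^{-1/3}\cos\theta$,
$\nu\simeq\alpha/\cos\theta\simeq2\eta$ and
$(2\sigma)^3\simeq\sin^32\theta/\epsilon$. The power of $\epsilon$ just found
thus agrees with Eq.~\eqref{eq:hot}. That equation also fixes the most singular
part of $H$ at each order in $\alpha$. Our result above threshold is
\begin{equation}
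\Gamma=\frac{\Gamma^{(2)}}{[(\nu/2)!]^2}
\Big(\frac{\sin^32\theta}{\epsilon}\Big)^{\nu}\,\big[1+O(\alpha)\big].
\label{eq:above}
\end{equation}
The soft factors do not depend on spin. For fermions Eq.~\eqref{eq:above} holds
with $\Gamma^{(2)}$ given by Eq.~(19) of Ref.~\cite{Torgrimsson}.

Equation~\eqref{eq:above} applies when $\Gamma\gg\Gamma_0$ and, up to
logarithms, $\zeta\gg\max(1,\lambda^{4/5})$; see Eq.~\eqref{eq:Ihot}. At weak
coupling this range overlaps that of Eq.~\eqref{eq:F}.

\section{Discussion}

\subsection{Comparison with earlier results}

The singular formulas for the photon bath are limits of $\mathcal F$, which
gives three checks of its normalization.

For $-\zeta\gg\sqrt L$, Eq.~\eqref{eq:F1} gives
$\lambda\mathcal F_1\simeq\pi\lambda/\sqrt{-\zeta}
\simeq\pi\alpha/\sqrt{2(1-T/T_c)}$. This is the singular term of
Eq.~\eqref{eq:w}. It is also the limit of $I$ for $-\zeta\gg\sqrt\lambda$.

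For $\zeta\gg\sqrt L$, the saddle point of Eq.~\eqref{eq:F1} at
$k\simeq\zeta/L$ gives
$\pi\alpha(\gamma-1)^{-1/2}\exp[4(\gamma-1)^2/\pi\epsilon]$, where
$\gamma=T/T_c$. This is the $\gamma\to1$ limit of the one-photon rate in Eq.~(7)
of Ref.~\cite{Torgrimsson}, divided by the Schwinger rate.

For $\eta\to0$, the prefactor in Eq.~\eqref{eq:hot} becomes
$\alpha^2\epsilon/[2(\gamma^2-1)^2]$. The same ratio follows near threshold from
the scalar rate~\eqref{eq:G2} and from the fermion rate in Eq.~(19) of
Ref.~\cite{Torgrimsson}.

As a further check, Eq.~\eqref{eq:G2} tends to
$\alpha^2mT^3e^{-2m/T}/4\pi^2$ as $\theta\to0$. Detailed balance at zero field
requires this value. It is the squared density $(mT/2\pi)^3e^{-2m/T}$ times the
annihilation coefficient $2\pi\alpha^2/m^2$ of slow scalars.

Our result supports the expectation of Ref.~\cite{MO} that the rate is finite at
$T_c$, but it replaces the formula proposed there. The singularity is removed by
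the recoil of the tunneling pair, and no damping rate is needed. There is no
jump at $T_c$, and Eq.~\eqref{eq:above} is smooth at $T=nT_c$ for $n\ge2$.

\subsection{Higher order effects}

Reference~\cite{Torgrimsson} found that all orders beyond $\alpha^2$ share the
exponent~\eqref{eq:S}, and concluded that they are small.
Equation~\eqref{eq:above} shows that this requires both $\nu$ and
$\nu\ln(\sin^32\theta/\epsilon)$ to be small. The second condition fails at any
fixed $T/T_c>1$ if the field is weak enough. For electrons at
$\epsilon\sim0.1$ the corrections are modest, and Eq.~\eqref{eq:Tcsmall} gives
an enhancement of a few percent at $T_c$. The regime of Eq.~\eqref{eq:Tclarge}
requires fields so weak that the absolute rate is far too small to observe.

The analyticity of $\mathcal F$ and the bound~\eqref{eq:bound} are rigorous. The
reduction of QED to $\mathcal F$ is a weak-field expansion in which the leading
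term at each order in $\alpha$ is kept and summed. It and the limiting forms
rest on the usual power counting and saddle-point methods. We have not computed
the unenhanced $O(\alpha)$ corrections. Nor have we treated
$T\gtrsim T_c/\alpha$, where $\nu\simeq\alpha/\theta$ is again large and bound
states of the pair matter.

\section{Conclusions}

We have calculated the thermal Schwinger rate in the region where the earlier
analytic formulas diverge. Together with the known low-temperature result,
Eqs.~\eqref{eq:F} and~\eqref{eq:above} give the weak-field rate and its
prefactor, for scalars and fermions, from $T=0$ through $T_c$ and up to
$T\ll T_c/\alpha$. The threshold is a single smooth crossover, controlled by
$\alpha(m^2/eE)^{1/3}$. Above it, soft photons change the power of the field in
the prefactor from $3$ to $3-\nu$. Joining these results to the sphaleron rate
of Ref.~\cite{GRX} remains open.

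\appendix

\section{The hot side of the threshold}\label{app:hot}

Sum Eq.~\eqref{eq:F} over the rods to the left of $q$, multiply by
$e^{q^3/3-\zeta q}$, and Fourier transform the running transverse momentum to a
position $\boldsymbol\rho$. The result satisfies
\begin{equation}
\partial_q\Psi=(U+\nabla_\rho^2)\Psi
+\lambda\int_0^\infty dk\,J_0(k\rho)\,\Psi(q-k).\label{eq:delay}
\end{equation}
Far to the left and right,
$\Psi\to e^{q^3/3-\zeta q}e^{q\nabla_\rho^2}\Psi_\mp$, with
\begin{equation}
\Psi_-=G\equiv\frac{e^{-\rho^2/4L}}{4\pi L},\qquad
\mathcal F=8\pi L\int d^2\rho\;G\,\Psi_+ .\label{eq:bc}
\end{equation}
This form restores the $O(q/L)$ terms of $\Delta_0$ and $\Delta_n$, and so
agrees with Eq.~\eqref{eq:F} to the stated accuracy.

For $1\ll\sigma\ll L$ the growing part of $\Psi_+$ is generated at
$\rho\ll\sqrt L$, where $G$ is constant. Hence $\mathcal F=A/2\pi L$, where
$A=\int d^2\rho\,\Psi_+$ is computed with $\Psi_-=1$. We follow the solution
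from left to right, writing $\bar\Psi=\int d^2\rho\,\Psi$.

\emph{Outside the turning points.} For $|q|>\sigma$ the rods are short and
dilute, with density $\lambda/U$. Thus
\begin{equation}
\Psi=e^{q^3/3-\zeta q}\Big|\frac{q-\sigma}{q+\sigma}\Big|^\eta\quad(q<-\sigma),
\qquad
\bar\Psi=A\,e^{q^3/3-\zeta q}\Big|\frac{q-\sigma}{q+\sigma}\Big|^\eta
\quad(q>\sigma).\label{eq:outer}
\end{equation}

\emph{The left turning point.} Put $q=-\sigma+x$. Here
$x,k\sim\sigma^{-1/2}$, so transverse momenta are negligible and
$\Psi'=-2\sigma x\Psi+\lambda\int_{-\infty}^x\Psi$. The solution that matches
Eq.~\eqref{eq:outer} is
\begin{equation}
\Psi=\frac{(2\sigma)^{2\eta}e^{2\sigma^3/3}}{(\eta-1)!}
\int_0^\infty ds\,s^{\eta-1}e^{-\sigma(x-s)^2}.
\end{equation}
For $x\gg\sigma^{-1/2}$ it becomes $Nx^{\eta-1}/(\eta-1)!$, where
$N=\sqrt{\pi/\sigma}\,(2\sigma)^{2\eta}e^{2\sigma^3/3}$.

\emph{Between the turning points.} Here $\partial_q\Psi$ is negligible compared
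with $U\Psi$. Let $\psi=\int dq\,e^{-qy}\Psi$ and $r=\sqrt{y^2+\rho^2}$. Since
$\int_0^\infty J_0(k\rho)e^{-ky}dk=1/r$, we obtain the Coulomb problem
\begin{equation}
\big(\partial_y^2+\nabla_\rho^2-\sigma^2+\lambda/r\big)\psi=0,
\end{equation}
with $\psi\to Ne^{\sigma y}y^{-\eta}$ at large $y$. It separates in parabolic
coordinates~\cite{LL}. Setting $\psi=e^{\sigma y}F(\xi)$ with $\xi=r+y$ gives
$\xi F''+(1+\sigma\xi)F'+\sigma\eta F=0$. Laplace's method yields
\begin{equation}
\psi=\frac{2^\eta N}{(\eta-1)!}\,e^{\sigma y}
\int_0dv\;v^{\eta-1}(1-v/\sigma)^{-\eta}\,e^{-v(r+y)} .
\end{equation}
A given $v$ contributes only to $q\ge2v-\sigma$, so only $v<\sigma$ is needed.
Now
\[
\int d^2\rho\;e^{-v(r+y)}=2\pi\Big(\frac yv+\frac1{v^2}\Big)e^{-2vy},
\]
and a factor of $y$ corresponds to $\partial_q$. At $q=2v-\sigma=\sigma+x$, with
$x$ small and negative, the most singular part is therefore
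\begin{equation}
\bar\Psi=\Phi',\qquad \Phi=D|x|^{-\eta},\qquad
D=\frac{\pi N(2\sigma)^{2\eta}}{\sigma^2(\eta-1)!}.
\end{equation}

\emph{The right turning point.} Transverse momenta are again negligible, and
$\Phi''=2\sigma x\Phi'+\lambda\Phi$. The matching solution is
\begin{equation}
\Phi=\frac{D(2\sigma)^\eta}{(\eta-1)!}
\int_0^\infty ds\,s^{\eta-1}e^{2\sigma xs-\sigma s^2}.
\end{equation}
For $x\gg\sigma^{-1/2}$ it gives
$\bar\Psi=D(2\sigma)^{\eta+1}\sqrt{\pi/\sigma}\,x^\eta e^{\sigma x^2}/(\eta-1)!$.
Comparing with Eq.~\eqref{eq:outer}, we find
\begin{equation}
A=\frac{2\sigma DN}{(\eta-1)!}
=\frac{2\pi^2(2\sigma)^{6\eta}}{\sigma^2[(\eta-1)!]^2}\;e^{4\sigma^3/3}.
\end{equation}
Dividing by $2\pi L$ and using $\eta=\lambda/2\sigma$ gives Eq.~\eqref{eq:hot}.

\section{The weak-field limit at fixed coupling}\label{app:wkb}

For $\lambda\gg1$ we put $\Psi=\chi\exp\int^qy(q)\,dq$ in Eq.~\eqref{eq:delay},
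with $\chi$ slowly varying. When $\zeta\sim\sqrt\lambda$ the scales are
$q\sim\lambda^{1/4}$, $k\sim1/y\sim\lambda^{-1/2}$ and
$\rho^2\sim\lambda^{1/4}$. An expansion in $k$ is then an expansion in
$\lambda^{-3/4}$. The integral becomes
\begin{equation}
\int_0^\infty dk\,e^{-ky}\big(1+\tfrac12k^2y'-\tfrac14k^2\rho^2
-k\partial_q\big)\chi
=\Big(\frac1y+\frac{y'}{y^3}-\frac{\rho^2}{2y^3}
-\frac1{y^2}\partial_q\Big)\chi .
\end{equation}
At leading order $y=U+\lambda/y$, so $y=U+Q_0$. This produces the factor $e^I$.
At the next order
\begin{equation}
\Big(1+\frac\lambda{y^2}\Big)\partial_q\chi
=\Big(\nabla_\rho^2-\frac{\lambda\rho^2}{2y^3}
+\frac{\lambda y'}{y^3}\Big)\chi .
\end{equation}
The last term gives a factor $(1+\lambda/y^2)^{-1/2}$, which tends to one at
both ends. Let a dot denote $(1+\lambda/y^2)\partial_q$. The remaining equation
is solved by
\begin{equation}
\chi=\frac1{4\pi X}\exp\Big(-\frac{\dot X\rho^2}{4X}\Big),\qquad
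\ddot X=\frac{2\lambda}{y^3}X .
\end{equation}
By Eq.~\eqref{eq:bc}, $X\to L+q$ on the left, and
$\mathcal F=2Le^I/X_+(L)$, where $X_+(q)$ is the linear asymptote on the right.

We solve for $X$ with the Levi-Civita substitution
\begin{equation}
X=\sqrt y\;b(\tau),\qquad
d\tau=\frac{dq}{y+\lambda/y}=\frac{dq}{\sqrt{U^2+4\lambda}} .
\end{equation}
Using $\dot y=2q$, $\ddot y=2(1+\lambda/y^2)$ and $q^2=y+\zeta-\lambda/y$, we
find $\ddot X=y^{-3/2}(b_{\tau\tau}-\zeta b+2\lambda b/y)$. The equation reduces
to $b_{\tau\tau}=\zeta b$.

The total range of $\tau$ is $\tau_*=\partial_\lambda I$. As $q\to\pm\infty$ we
have $X\to\pm(qb-b_\tau)$, so $b=-1$ and $b_\tau=L$ at the left end. Propagating
these values through $\tau_*$ gives
\begin{equation}
X_+(L)=(L^2+\zeta)\,C-2L\cosh(\sqrt\zeta\,\tau_*),
\end{equation}
with $C$ as in Eq.~\eqref{eq:wkb}. For $\zeta<0$ we have
$\tau_*<\int dq/U=\pi/\sqrt{-\zeta}$, so $C>0$ there as well. In the threshold
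region $|\zeta|\ll L^2$. The second term then matters only for
$-\zeta\gg\sqrt\lambda$, where the hyperbolic cosine tends to $-1$. This gives
Eq.~\eqref{eq:wkb}.

For $\zeta\gg\sqrt\lambda$ we have
$\tau_*\simeq\sigma^{-1}\ln(16\sigma^4/\lambda)$, and so
\begin{equation}
C\simeq\frac{8\sigma^3}{\lambda},\qquad
I=\frac43\sigma^3+2\eta\Big[\ln\frac{8\sigma^3}{\eta}+1\Big]
+O\Big(\frac{\lambda^2}{\sigma^5}\ln\frac{\sigma^4}{\lambda}\Big).
\label{eq:Ihot}
\end{equation}
Equation~\eqref{eq:wkb} then coincides with Eq.~\eqref{eq:hot}, including the
prefactor, when $\eta!$ is replaced by Stirling's formula.

\section{The two-photon prefactor for scalars}\label{app:two}

Two photons with energies of order $m$ are absorbed within
$\Delta u\sim f/m$. This is short compared with the width $\sqrt f$ of the
saddle point below, so they act as one local vertex. We may use Eq.~\eqref{eq:M}
with $n=1$ and total momentum $K$, replacing $eV$ by
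$\mathcal M/(2\sqrt{uu'})$. Here $\mathcal M$ is the field-free two-photon
amplitude.

Boost along the field to $K^\pm=2\Sigma$, and write $\Sigma=m\cos\theta$ and
$\kappa=m\sin\theta$, with $\theta$ free for now. At zero transverse momentum
$\mathcal E$ is stationary at $u=-\Sigma+i\kappa$, $u'=\Sigma+i\kappa$. There
$|uu'|=m^2$ and $\mathcal E''=-2\Sigma\kappa/fm^2$. Let $\mathbf p_0$ and
$\mathbf p_2$ be the initial and final transverse momenta. To first order in
their squares,
\begin{equation}
|M_2|^2=\frac{\pi|\mathcal M|^2}{4f\Sigma\kappa}\,
\exp\Big[-W-\frac{\theta(p_0^2+p_2^2)}{f}\Big],\qquad
W=\frac{2(m^2\theta-\Sigma\kappa)}{f}.
\end{equation}

The photon phase space, including the $1/2!$, is $d^4K/[16\pi(2\pi)^4]$ times an
average over the photon direction $\vec n$. With $Y$ the rapidity of $K$, we
have $d^4K=4\Sigma\,d\Sigma\,dY\,d^2p_2$. The transverse integrals give
$f^2/4\theta^2$, including the $(2\pi)^{-2}$ in Eq.~\eqref{eq:Gn}.

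The remaining exponent is $2\beta\Sigma\cosh Y+W$, with
$dW/d\Sigma=-4\kappa/f$ and $d^2W/d\Sigma^2=4\Sigma/f\kappa$. Its minimum lies
at $Y=0$ and $\kappa=f\beta/2$. There $\sin\theta=T_c/T$ and the exponent equals
$S$. The Gaussian integrals over $4\Sigma\,d\Sigma\,dY$ give $2\pi f$. Therefore
\begin{equation}
\Gamma^{(2)}=\frac{f^3\,e^{-S}}{4096\,\pi^4\theta^2\Sigma\kappa}\,
\Big\langle\sum_{\rm pol}|\mathcal M|^2\Big\rangle .\label{eq:G2a}
\end{equation}

For polarizations $\vec e_1,\vec e_2$ orthogonal to $\vec n$, the tree amplitude
of scalar QED is
\begin{equation}
\mathcal M=2e^2\Big[\vec e_1\cdot\vec e_2
-\frac{2(\vec e_1\cdot\vec p)(\vec e_2\cdot\vec p)}
{\Sigma^2-(\vec n\cdot\vec p)^2}\Big],\qquad \vec p=i\kappa\hat z .
\end{equation}
Thus $\sum|\mathcal M|^2=4e^4[1+(2\Omega-1)^2]$, where
$\Omega=(\cos^2\theta+n_z^2\sin^2\theta)^{-1}$. The angular averages are
\begin{equation}
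\langle\Omega\rangle=\frac{\theta}{\sin\theta\cos\theta},\qquad
\langle\Omega^2\rangle=\frac{1+\langle\Omega\rangle}{2\cos^2\theta}.
\end{equation}
Substituting them into Eq.~\eqref{eq:G2a} gives Eq.~\eqref{eq:G2}.

\end{document}
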